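\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pt}{\partial}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{Future stability of large-data wave maps via two energy identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk and Donninger proved that the explicit self-similar co-rotational wave map from $\R^{1,n}$ to $\Sph^n$, with $n\geq 3$ odd, is nonlinearly asymptotically stable inside forward light cones. We give a short proof of their theorem that consists of two energy identities and a Picard iteration, and uses neither semigroups nor spectral theory. The argument also yields an explicit rate: up to a logarithm, perturbations of the profile decay at least as fast as $t^{-(n+1)/2}$, the rate of free waves in $n+2$ dimensions.
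\end{abstract}

\maketitle

\section{Introduction}

A smooth map $U$ from a region of Minkowski spacetime $\R^{1,n}$ to the unit sphere $\Sph^n\subset\R^{n+1}$ is called a \emph{wave map} if
\begin{equation}\label{eq:wm}
    \Box U=\big(|\nabla_x U|^2-|\pt_tU|^2\big)U,\qquad \Box:=\pt_t^2-\Delta_x .
\end{equation}
For $n\geq3$ this equation is energy-supercritical and has an explicit self-similar solution. In one direction of time this solution blows up. In the other it is smooth and decays more slowly than a free wave, and Bonk and Donninger \cite{BD} showed that this slow decay is stable when $n$ is odd. The purpose of this paper is to prove their result by elementary means.

\subsection{Symmetry reduction and the explicit solution}
A map is \emph{co-rotational} with \emph{profile} $\widetilde u$ if it has the form
\begin{equation}\label{eq:corot}
    U(t,x)=\begin{pmatrix}\sin(r\widetilde u(t,r))\frac{x}{r}\\ \cos(r\widetilde u(t,r))\end{pmatrix},\qquad r=|x|.
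\end{equation}
Put $d:=n+2$ and $u(t,x):=\widetilde u(t,|x|)$ for $x\in\R^d$. Under this ansatz Eq.~\eqref{eq:wm} reduces to
\begin{equation}\label{eq:u}
    \Box u+F(x,u)=0,\qquad F(x,z):=(d-3)\frac{\sin(2|x|z)-2|x|z}{2|x|^3},
\end{equation}
see \cite{ShatahStruwe}. The function $F$ is entire in $|x|^2$ and $z$, hence smooth on $\R^d\times\R$. The explicit solution \cite{Shatah,TurokSpergel,BizonBiernat} is
\[
    u^*(t,x)=\frac1t\,w^*\Big(\frac xt\Big),\qquad w^*(y):=\frac{2}{|y|}\arctan\frac{|y|}{\sqrt{d-4}},\qquad t>0.
\]
Note that $w^*$ is smooth and positive on $\R^d$.

\subsection{Perturbations}
By Taylor's formula there is a $G\in C^\infty(\R^d\times\R)$ such that
\[
    F(y,w^*(y)+z)-F(y,w^*(y))=V(y)z+z^2G(y,z),
\]
where
\[
    V(y)=-2(d-3)\frac{\sin^2(|y|w^*(y))}{|y|^2}=-\frac{8(d-3)(d-4)}{(d-4+|y|^2)^2}.
\]
Since $F(x,u)=t^{-3}F(x/t,tu)$, the function $u=u^*+\phi$ solves Eq.~\eqref{eq:u} if and only if
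\begin{equation}\label{eq:phi}
    t^3\Box\phi+V(y)\,t\phi+(t\phi)^2G(y,t\phi)=0,\qquad y=x/t .
\end{equation}

\subsection{Coordinates and geometry}
We work in the setting of \cite{BD}, whose coordinates come from \cite{DZ}. Let $\B^d$ be the open unit ball and set
\[
    \beta:=\frac{d-1}{2}.
\]

\begin{definition}
The \emph{forward hyperboloidal similarity coordinates} (FHSC) are
\[
    (t,x)=\Psi(s,y):=\frac{e^s}{1-|y|^2}(1,y),\qquad (s,y)\in[0,\infty)\times\B^d .
\]
We write $\Sigma_s=\Sigma^d_s:=\Psi(\{s\}\times\B^d)$ and $D^+(\Sigma_0):=\bigcup_{s\geq0}\Sigma_s$.
\end{definition}

The map $\Psi$ is a diffeomorphism onto $D^+(\Sigma_0)$, with $y=x/t$ and $e^s=\omega(t,x):=(t^2-|x|^2)/t$.

\begin{definition}
Let $W(y):=(1-|y|^2)^{-\beta}$. We denote by $\mathcal C^\infty(\Sigma_s,W)$ the space of functions $f$ on $\Sigma_s$ for which $W f\circ\Psi(s,\cdot)\in C^\infty(\overline{\B^d})$, and we set
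\[
    \|(f_1,f_2)\|_{\mathcal H^k(\Sigma_s)}^2:=\|Wf_1\circ\Psi(s,\cdot)\|_{H^k(\B^d)}^2+\|Wf_2\circ\Psi(s,\cdot)\|_{H^{k-1}(\B^d)}^2 .
\]
\end{definition}

The weight $W$ is the one called $W_1$ in \cite{BD}.

\subsection{Main results}
We state the result first for wave maps and then for the scalar equation.

\begin{theorem}\label{thm:wm}
Let $n\geq3$ be odd, let $k>n/2+1$ be an integer, and put $d=n+2$. There is an $\varepsilon>0$ with the following property. Let $f_1,f_2\in\mathcal C^\infty(\Sigma^d_0,W)$ be radial, with profiles $\widetilde f_1,\widetilde f_2$, and assume $\|(f_1,f_2)\|_{\mathcal H^k(\Sigma_0^d)}\leq\varepsilon$. With $p_1:=\widetilde u^*+\widetilde f_1$ and $p_2:=\pt_t\widetilde u^*+\widetilde f_2$, define data on $\Sigma_0^n$ by
\[
    F_1:=\begin{pmatrix}\sin(rp_1)\frac xr\\ \cos(rp_1)\end{pmatrix},\qquad
    F_2:=\begin{pmatrix}\cos(rp_1)p_2\,x\\ -r\sin(rp_1)p_2\end{pmatrix}.
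\]
Then there is exactly one smooth wave map $U:D^+(\Sigma_0^n)\to\Sph^n$ with $U=F_1$ and $\pt_tU=F_2$ on $\Sigma_0^n$. It is co-rotational with profile $\widetilde u^*+\widetilde\phi$, where $\phi(t,x):=\widetilde\phi(t,|x|)$ satisfies
\begin{equation}\label{eq:decay}
    \|(\phi,\omega\pt_t\phi)\|_{\mathcal H^k(\Sigma_s^d)}\lesssim(1+s)\,e^{-\frac{d-1}{2}s}\,\|(f_1,f_2)\|_{\mathcal H^k(\Sigma_0^d)}\qquad\text{for all }s\geq0.
\end{equation}
Moreover, $|U(t,x)-e_{n+1}|\simeq|x|/t$ on $D^+(\Sigma_0^n)$, where $e_{n+1}$ is the north pole.
\end{theorem}

\begin{theorem}\label{thm:scalar}
Let $d\geq5$ be odd and let $k>d/2$ be an integer. There is an $\varepsilon>0$ such that for all $f_1,f_2\in\mathcal C^\infty(\Sigma_0,W)$ with $\|(f_1,f_2)\|_{\mathcal H^k(\Sigma_0)}\leq\varepsilon$, Eq.~\eqref{eq:u} has exactly one solution $u\in C^\infty(D^+(\Sigma_0))$ with
\[
    u=u^*+f_1,\qquad \pt_tu=\pt_tu^*+f_2\qquad\text{on }\Sigma_0 .
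\]
The perturbation $\phi:=u-u^*$ has the following properties.
\begin{itemize}
    \item $W\phi\circ\Psi$ is smooth on $[0,\infty)\times\overline{\B^d}$ and each of its derivatives is bounded.
    \item $\phi$ is radial if $f_1$ and $f_2$ are.
    \item $\phi$ satisfies the estimate \eqref{eq:decay}.
\end{itemize}
Moreover, $u(t,x)\simeq t^{-1}$ uniformly on $D^+(\Sigma_0)$.
\end{theorem}

\subsection{Discussion}
\begin{remark}
Estimate \eqref{eq:decay} implies
\[
    \sup_{s\geq0}e^{(1+\delta)s}\|(\phi,\omega\pt_t\phi)\|_{\mathcal H^k(\Sigma_s)}\lesssim\|(f_1,f_2)\|_{\mathcal H^k(\Sigma_0)}
\]
for every $0<\delta<\frac{d-3}{2}$. The two theorems therefore contain \cite[Theorems 1.4 and 1.5]{BD}, where $\delta>0$ is unspecified and the data are radial. The relation $|U(t,x)-e_{n+1}|\simeq t^{-1}$ for fixed $x$, as stated there, has to be read with $x\neq0$, because the map \eqref{eq:corot} equals $e_{n+1}$ on the axis.
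\end{remark}

\begin{remark}
For $d=5$ the exponent in \eqref{eq:decay} cannot be improved. The time translate $u^*(t+a,x)$, with $a>0$ small, has admissible data, and for this solution $e^{2s}W\phi\circ\Psi(s,y)\to-2a/(1+|y|^2)$ as $s\to\infty$.
\end{remark}

\subsection{Proof strategy}
We factor out the decay rate of free waves and study
\[
    h:=(t^\beta\phi)\circ\Psi .
\]
With $\Lambda:=y\cdot\nabla_y$ and $Z:=\pt_s+\Lambda$, define
\[
    P_\gamma:=(Z+\gamma+1)(Z+\gamma)-\Delta_y,\qquad L:=P_\beta+V .
\]
Lemma~\ref{lem:conformal} below shows that $t^{\beta+2}\Box\phi=P_\beta h$. Multiplying Eq.~\eqref{eq:phi} by $t^{\beta-1}$ therefore turns it into
\begin{equation}\label{eq:h}
    Lh+N(h)=0,\qquad N(h):=\theta h^2G(y,\theta h),\qquad \theta:=t^{1-\beta}=\big(e^{-s}(1-|y|^2)\big)^{\frac{d-3}{2}} .
\end{equation}
Because $d$ is odd, $\theta$ is a polynomial in $y$, so Eq.~\eqref{eq:h} has smooth coefficients for all $y\in\R^d$. Both main results follow from the next statement.

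\begin{theorem}\label{thm:h}
Let $d,k$ be as in Theorem~\ref{thm:scalar}. If $g_1,g_2\in C^\infty(\overline{\B^d})$ and $\eta:=\|g_1\|_{H^k(\B^d)}+\|g_2\|_{H^{k-1}(\B^d)}$ is sufficiently small, then Eq.~\eqref{eq:h} has a solution $h\in C^\infty([0,\infty)\times\overline{\B^d})$ with $h(0)=g_1$, $\pt_sh(0)=g_2$, and
\[
    \|h(s)\|_{H^k(\B^d)}+\|\pt_sh(s)\|_{H^{k-1}(\B^d)}\lesssim(1+s)\eta\qquad\text{for all }s\geq0 .
\]
Each derivative of $h$ grows at most polynomially in $s$, uniformly in $y$.
\end{theorem}

The proof has three steps, which occupy Sections~\ref{sec:free}--\ref{sec:nonlinear}.
\begin{itemize}
    \item The standard energy of $P_\gamma$ is damped for every $\gamma\geq\beta$, and differentiation in $y$ raises $\gamma$. Since the potential is of lower order, this reduces all Sobolev estimates for $L$ to an $L^2$ estimate.
    \item For the exponent $\beta$, the multiplier $\pt_sh$ gives a second energy, which includes the potential and is nonincreasing. It is also nonnegative: pointwise if $d\geq7$, and after completing a square if $d=5$. Hence linear solutions grow at most like $1+s$ in $L^2$.
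    \item The nonlinearity carries the factor $\theta=O(e^{-s})$, which absorbs this growth. Picard iteration then converges in all Sobolev norms and produces a smooth solution directly.
\end{itemize}

\subsection{Related results}
Large global solutions of the supercritical co-rotational problem were studied by Germain \cite{Germain} and by Chiodaroli and Krieger \cite{CK}. For the cubic wave equation, the stability of slow decay was analysed by conformal inversion in \cite{BZ,DZ}. Sanwal, Sch\"orkhuber and Wallauch \cite{SSW} recently used Strichartz estimates to prove orbital stability of $u^*$ for $n=4$ in the critical Sobolev norm, with data on a flat slice. Their result concerns a different dimension and topology from the one treated here.

The closest work is \cite{BD}. There the linearised flow is a compact perturbation of the free semigroup of \cite{DO}. Its decay is derived from resolvent bounds, the analytic Fredholm theorem, Frobenius and Sturm--Liouville theory, and the Gearhart--Pr\"uss--Greiner theorem. A mild solution is then constructed and shown to be smooth. Our argument replaces this chain and relies on no result of \cite{BD} or \cite{DO}.

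Several of our ingredients are borrowed. The use of the conformal inversion follows \cite{DZ,BD}, and conformal methods for global existence in odd dimensions go back to Christodoulou \cite{Christodoulou}. The gain of damping under differentiation is familiar from blowup stability, see for instance \cite{DO}. Our second energy is the quadratic analogue of the Lyapunov functional of Antonini and Merle \cite{AM} in the conformal case, where its dissipation lives on the boundary of the ball \cite{MZ}. The square we complete for $d=5$ is the classical ground state substitution. It uses the time-translation mode, which also drives the Sturm--Liouville argument in \cite{BD}. Finally, as in \cite{BD}, smoothness comes from the derivative gained by solving the wave equation. What we add is the observation that in the variable $t^\beta\phi$ these two energies suffice, with no information on the spectrum.

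\subsection{Notation}
We write $H^j:=H^j(\B^d)$ and $\|\cdot\|$ for the norm of $L^2(\B^d)$. The symbols $\nabla$, $\dv$, $\Delta$ and $\pt^\alpha$ refer to $y$ unless indicated otherwise. The relation $a\lesssim b$ means $a\leq Cb$ with $C$ independent of the point and of the functions involved, and $a\simeq b$ means $a\lesssim b\lesssim a$. For $j\geq1$ and $h\in C^\infty([0,\infty)\times\overline{\B^d})$ we set
\[
    \|h[s]\|_j:=\|h(s)\|_{H^j}+\|\pt_sh(s)\|_{H^{j-1}},\qquad
    \|h\|_{\X^j}:=\sup_{s\geq0}\frac{\|h[s]\|_j}{1+s}\in[0,\infty].
\]
Besides the Sobolev embedding, we use two textbook facts.
\begin{itemize}
    \item[(A)] If $c,f\in C^\infty((0,1]\times\R^d)$, then $\Box v+cv=f$ has a solution $v\in C^\infty((0,1]\times\R^d)$ with any prescribed smooth Cauchy data at time $1$; see \cite{Ringstrom}. By finite speed of propagation, no condition at spatial infinity is needed.
    \item[(B)] If $j>d/2$, then $H^j$ is an algebra, and for $\Gamma\in C^\infty(\R^d\times\R)$ the map $g\mapsto\Gamma(\cdot,g(\cdot))$ sends bounded subsets of $H^j$ to bounded subsets of $H^j$. These are the Moser estimates \cite[Chapter 13, \S3]{Taylor}, applied after extension to $\R^d$.
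\end{itemize}
We also note that if $E\geq0$ is $C^1$ and $f\geq0$ is continuous, then
\begin{equation}\label{eq:ode}
    E'\leq2f\sqrt E\quad\Longrightarrow\quad\sqrt{E(s)}\leq\sqrt{E(0)}+\int_0^sf .
\end{equation}
To see this, differentiate $\sqrt{E+\kappa}$ and let $\kappa\downarrow0$.

\section{Free wave evolution in FHSC}\label{sec:free}

\subsection{Conformal inversion}
The operator $P_\beta$ represents the wave operator in two sets of Cartesian coordinates. This holds in any dimension.

\begin{lemma}\label{lem:conformal}
Let $(T,X):=e^{-s}(1,y)$ and $(t,x):=\Psi(s,y)$. For smooth $h$ we have
\[
    P_\beta h=T^{\beta+2}\,\Box_{T,X}(T^{-\beta}h)=t^{\beta+2}\,\Box_{t,x}(t^{-\beta}h),
\]
where the first equality holds for all $y\in\R^d$ and the second for $|y|<1$.
\end{lemma}

\begin{proof}
Since $T\pt_T=-Z$ and $T^2\Delta_X=\Delta_y$, we have $T^2\Box_{T,X}=P_0$. The first equality now follows from $e^{-\beta s}P_0e^{\beta s}=P_\beta$.

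The second is the conformal invariance of $\Box$. Write $(t,x)=e^\tau\xi$ with $\xi$ on the unit hyperboloid $\mathbb H^d$. Then $\Box=e^{-2\tau}(\pt_\tau^2+2\beta\pt_\tau-\Delta_{\mathbb H^d})$ and $t=e^\tau\xi^0$, so that
\[
    t^{\beta+2}\,\Box\,t^{-\beta}=(\xi^0)^{\beta+2}\big(\pt_\tau^2-\beta^2-\Delta_{\mathbb H^d}\big)(\xi^0)^{-\beta}.
\]
The right-hand side is unchanged under $\tau\mapsto-\tau$, and $(T,X)=(t,x)/(t^2-|x|^2)=e^{-\tau}\xi$.
\end{proof}

\subsection{The first energy identity}
From $\pt_{y^i}Z=(Z+1)\pt_{y^i}$ we obtain
\begin{equation}\label{eq:commute}
    \pt^\alpha P_\gamma=P_{\gamma+|\alpha|}\pt^\alpha .
\end{equation}
It therefore suffices to estimate first derivatives, provided we do so for all $\gamma\geq\beta$.

\begin{lemma}\label{lem:first}
Let $\gamma\geq\beta$ and $h\in C^\infty([0,\infty)\times\overline{\B^d})$. Then $\mathcal E:=\big(\|(Z+\gamma)h\|^2+\|\nabla h\|^2\big)^{1/2}$ satisfies
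\[
    \mathcal E(s)\leq e^{-s/2}\mathcal E(0)+\int_0^se^{-(s-\sigma)/2}\|P_\gamma h(\sigma)\|\dd\sigma .
\]
\end{lemma}

\begin{proof}
Put $z:=(Z+\gamma)h$ and $\rho:=z^2+|\nabla h|^2$. We have
\[
    (Z+\gamma+1)z=\Delta h+P_\gamma h,\qquad (Z+\gamma+1)\nabla h=\nabla z .
\]
Multiply these equations by $2z$ and $2\nabla h$ and add them. As $\Lambda\rho=\dv(y\rho)-d\rho$, the result is
\[
    \pt_s\rho+(2\gamma+2-d)\rho+\dv(y\rho-2z\nabla h)=2zP_\gamma h .
\]
Here $2\gamma+2-d\geq1$, and the flux $\rho-2z\,y\cdot\nabla h$ through $|y|=1$ is nonnegative. Integration over $\B^d$ gives $(\mathcal E^2)'+\mathcal E^2\leq2\mathcal E\|P_\gamma h\|$. Now apply \eqref{eq:ode} to $e^s\mathcal E^2$.
\end{proof}

\section{Linearised evolution}\label{sec:linear}

From now on $d\geq5$ is odd. Since $2\beta+1=d$ and $\Lambda^2h+d\Lambda h=\dv(y\Lambda h)$, expanding $P_\beta$ gives
\begin{equation}\label{eq:L}
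    Lh=\pt_s^2h+(2\Lambda+d)\pt_sh-\dv(M\nabla h)+qh,\qquad M:=I-yy^{\top},\quad q:=\frac{d^2-1}{4}+V .
\end{equation}
The symmetric matrix $M$ is positive semidefinite on $\overline{\B^d}$, and $My=(1-|y|^2)y$ vanishes on $\pt\B^d$.

\subsection{The second energy identity}
The following lemma is the only place where the size of the potential matters.

\begin{lemma}\label{lem:positive}
For all $g\in C^\infty(\overline{\B^d})$ we have $Q(g):=\int_{\B^d}\big(\nabla g\cdot M\nabla g+qg^2\big)\geq0$.
\end{lemma}

\begin{proof}
If $d\geq7$, then $q\geq12-8\,\frac{d-3}{d-4}\geq12-\frac{32}{3}>0$.

Let $d=5$, $r=|y|$ and $b:=2y/(1+r^2)$. Then $Mb=2y(1-r^2)/(1+r^2)$ vanishes on $\pt\B^5$, and
\[
    b\cdot Mb-\dv(Mb)=\frac{4r^2-4r^4}{(1+r^2)^2}-\frac{10-8r^2-10r^4}{(1+r^2)^2}=6-\frac{16}{(1+r^2)^2}=q .
\]
Integrating the cross term $Mb\cdot\nabla(g^2)$ by parts, we find
\[
    0\leq\int_{\B^5}(\nabla g+gb)\cdot M(\nabla g+gb)=Q(g).\qedhere
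\]
\end{proof}

\begin{lemma}\label{lem:second}
For all $h\in C^\infty([0,\infty)\times\overline{\B^d})$ and $s\geq0$,
\[
    \|h(s)\|\lesssim(1+s)\Big(\|h[0]\|_1+\int_0^s\|Lh(\sigma)\|\dd\sigma\Big).
\]
\end{lemma}

\begin{proof}
Let $E:=\|\pt_sh\|^2+Q(h)$, so that $\|\pt_sh\|\leq\sqrt E$ by Lemma~\ref{lem:positive}. Multiply Eq.~\eqref{eq:L} by $2\pt_sh$ and integrate over $\B^d$. The term containing $M$ leaves no boundary contribution, and $\pt_sh\,(2\Lambda+d)\pt_sh=\dv\big(y(\pt_sh)^2\big)$. Hence
\[
    E'=-2\int_{\pt\B^d}(\pt_sh)^2+2\int_{\B^d}\pt_sh\,Lh\leq2\sqrt E\,\|Lh\| .
\]
By \eqref{eq:ode}, $\|\pt_sh(s)\|\leq\sqrt{E(0)}+\int_0^s\|Lh\|$. Since $\sqrt{E(0)}\lesssim\|h[0]\|_1$, one more integration in $s$ proves the claim.
\end{proof}

\subsection{The linearised evolution grows at most linearly}
Combining the two identities gives an estimate at every level of regularity.

\begin{proposition}\label{prop:linear}
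For every integer $j\geq1$ there is a $C_j>0$ such that for all $h\in C^\infty([0,\infty)\times\overline{\B^d})$,
\[
    \|h\|_{\X^j}\leq C_jI_j,\qquad I_j:=\|h[0]\|_j+\int_0^\infty\|Lh(s)\|_{H^{j-1}}\dd s .
\]
\end{proposition}

\begin{proof}
We use induction on $j$. The bound $\|h(s)\|_{H^{j-1}}\lesssim(1+s)I_j$ holds by Lemma~\ref{lem:second} if $j=1$, and by the induction hypothesis if $j>1$. Let $|\alpha|\leq j-1$ and $\gamma:=\beta+|\alpha|$. By Eq.~\eqref{eq:commute}, $P_\gamma\pt^\alpha h=\pt^\alpha(Lh-Vh)$, so Lemma~\ref{lem:first} yields
\[
    \|(Z+\gamma)\pt^\alpha h(s)\|+\|\nabla\pt^\alpha h(s)\|\lesssim I_j+I_j\int_0^se^{-(s-\sigma)/2}(1+\sigma)\dd\sigma\lesssim(1+s)I_j .
\]
The second term on the left gives $\|h(s)\|_{H^j}\lesssim(1+s)I_j$. The first term and $\pt_s=(Z+\gamma)-(\Lambda+\gamma)$ then give the same bound for $\|\pt_sh(s)\|_{H^{j-1}}$.
\end{proof}

\section{Nonlinear evolution}\label{sec:nonlinear}

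\subsection{Properties of the nonlinearity}
The decay of $\theta$ makes the nonlinearity integrable in $s$.

\begin{lemma}\label{lem:nonlinear}
Let $j>d/2$ be an integer and $R>0$. If $\|h\|_{\X^j},\|\hat h\|_{\X^j}\leq R$, then
\[
    \int_0^\infty\|N(h)(s)-N(\hat h)(s)\|_{H^j}\dd s\lesssim\big(\|h\|_{\X^j}+\|\hat h\|_{\X^j}\big)\|h-\hat h\|_{\X^j},
\]
with a constant that depends only on $d$, $j$ and $R$.
\end{lemma}

\begin{proof}
Put $\Gamma(y,z):=2G(y,z)+z\pt_zG(y,z)$ and $h_\lambda:=\lambda h+(1-\lambda)\hat h$. Then
\[
    N(h)-N(\hat h)=\theta\,(h-\hat h)\int_0^1h_\lambda\,\Gamma(y,\theta h_\lambda)\dd\lambda .
\]
As $\frac{d-3}{2}$ is a positive integer, $\|\theta(s)\|_{H^j}\lesssim e^{-s}$. Thus $\|\theta h_\lambda(s)\|_{H^j}\lesssim e^{-s}(1+s)R\leq R$, and by (B) the factor $\Gamma(y,\theta h_\lambda)$ is bounded in $H^j$, uniformly in $s$ and $\lambda$. The algebra property now gives
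\[
    \|N(h)(s)-N(\hat h)(s)\|_{H^j}\lesssim e^{-s}(1+s)^2\big(\|h\|_{\X^j}+\|\hat h\|_{\X^j}\big)\|h-\hat h\|_{\X^j},
\]
which we integrate in $s$.
\end{proof}

\subsection{Global existence}
We can now solve Eq.~\eqref{eq:h} by iteration.

\begin{proof}[Proof of Theorem~\ref{thm:h}]
Extend $g_1,g_2$ smoothly to $\R^d$. Set $h_0:=0$, and for $m\geq0$ let $h_{m+1}\in C^\infty([0,\infty)\times\R^d)$ solve
\begin{equation}\label{eq:iteration}
    Lh_{m+1}=-N(h_m),\qquad h_{m+1}(0)=g_1,\quad\pt_sh_{m+1}(0)=g_2 .
\end{equation}
Such a function exists by (A), because Lemma~\ref{lem:conformal} turns \eqref{eq:iteration} into a linear wave equation for $T^{-\beta}h_{m+1}$ on $(0,1]\times\R^d$ with smooth potential, source and data. All norms below are taken over $\B^d$, so they do not involve the extension.

Let $a_m^j:=\|h_{m+1}-h_m\|_{\X^j}$. Since $Lh_1=0$, Proposition~\ref{prop:linear} shows that $a_0^j<\infty$ for all $j$ and that $a_0^k\leq C_k\eta$. For $m\geq1$ the difference $h_{m+1}-h_m$ has zero data. Proposition~\ref{prop:linear} at level $j+1$ and Lemma~\ref{lem:nonlinear} therefore give
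\begin{equation}\label{eq:step}
    a_m^j\leq a_m^{j+1}\leq K_{j,R}\big(\|h_m\|_{\X^j}+\|h_{m-1}\|_{\X^j}\big)\,a_{m-1}^j
\end{equation}
whenever $j\geq k$ and $\|h_m\|_{\X^j},\|h_{m-1}\|_{\X^j}\leq R$.

\emph{Convergence at level $k$.} Take $\eta$ so small that $2C_k\eta\leq1$ and $8K_{k,1}C_k\eta\leq1$. By \eqref{eq:step} and induction on $m$,
\begin{equation}\label{eq:levelk}
    \|h_m\|_{\X^k}\leq2C_k\eta,\qquad a_m^k\leq2^{-m}C_k\eta .
\end{equation}

\emph{Convergence at all levels.} Suppose that $\sum_ma_m^j<\infty$ for some $j\geq k$. Then $\sup_m\|h_m\|_{\X^j}<\infty$, and \eqref{eq:step} gives $\sum_ma_m^{j+1}<\infty$. Hence $(h_m)$ is a bounded Cauchy sequence with respect to every norm $\|\cdot\|_{\X^j}$. No further smallness is needed for this.

\emph{The limit.} By Sobolev embedding, all $y$-derivatives of $h_m$ and $\pt_sh_m$ converge locally uniformly on $[0,\infty)\times\overline{\B^d}$, and their limits are $O(1+s)$. Eqs.~\eqref{eq:L} and \eqref{eq:iteration} express $\pt_s^2h_{m+1}$ through $N(h_m)$ and $y$-derivatives of $h_{m+1}$ and $\pt_sh_{m+1}$. Differentiating this relation, we see by induction on the number of $s$-derivatives that all derivatives of $h_m$ converge locally uniformly. The limit $h$ is thus a smooth solution of Eq.~\eqref{eq:h} with the required data, and $\|h\|_{\X^k}\leq2C_k\eta$ by \eqref{eq:levelk}. Since $\theta h$ is bounded, the same induction applied to Eq.~\eqref{eq:h} shows that each derivative of $h$ grows at most polynomially.
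\end{proof}

\section{Proof of main results}

It remains to prove uniqueness and to return to the variables $(t,x)$. Uniqueness is the usual domain of dependence property, and it holds in any dimension.

\begin{lemma}\label{lem:unique}
Let $w\in C^\infty(D^+(\Sigma_0),\R^\ell)$ satisfy $w=\pt_tw=0$ on $\Sigma_0$. Suppose that $|\Box w|\lesssim|w|+|\pt_{t,x}w|$ on each compact subset of $D^+(\Sigma_0)$. Then $w=0$.
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{lem:conformal}, $D^+(\Sigma_0)$ is the region $\{|X|<T\leq1\}$ and $\Sigma_0$ is its base $T=1$. By that lemma, $v:=(t/T)^\beta w$ satisfies $|\Box_{T,X}v|\lesssim|v|+|\pt_{T,X}v|$ on compact subsets. Its Cauchy data at $T=1$ vanish, because $\pt_t$ is transversal to $\Sigma_0$. For $|X_0|<T_0<1$, the cone $\{|X-X_0|\leq T-T_0,\ T\leq1\}$ is a compact subset of the region. The standard energy inequality on this cone shows that
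\[
    J(T):=\int_{|X-X_0|<T-T_0}\big(|v|^2+|\pt_{T,X}v|^2\big)\dd X
\]
satisfies $-J'\lesssim J$. As $J(1)=0$, Gr\"onwall's inequality gives $J=0$, and so $v(T_0,X_0)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scalar}}
\begin{proof}
The chain rule gives $\omega\pt_t=(1+|y|^2)\pt_s-(1-|y|^2)\Lambda$. We also have $\omega/t=1-|y|^2$ and $Wt^{-\beta}=e^{-\beta s}$. For $\phi=t^{-\beta}h\circ\Psi^{-1}$ it follows that
\begin{equation}\label{eq:dictionary}
    \begin{split}
    W\phi\circ\Psi&=e^{-\beta s}h,\\
    W(\omega\pt_t\phi)\circ\Psi&=e^{-\beta s}\big[(1+|y|^2)\pt_sh-(1-|y|^2)(\Lambda+\beta)h\big].
    \end{split}
\end{equation}
This system is triangular in $(h,\pt_sh)$ with smooth, invertible diagonal entries. Consequently,
\begin{equation}\label{eq:norms}
    \|(\phi,\omega\pt_t\phi)\|_{\mathcal H^k(\Sigma_s)}\simeq e^{-\beta s}\|h[s]\|_k .
\end{equation}
Since $\omega=1$ on $\Sigma_0$, Eq.~\eqref{eq:dictionary} converts the data $(f_1,f_2)$ into data $g_1,g_2\in C^\infty(\overline{\B^d})$ for $(h,\pt_sh)$, with $\eta\simeq\|(f_1,f_2)\|_{\mathcal H^k(\Sigma_0)}$.

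For small $\varepsilon$, let $h$ be the solution from Theorem~\ref{thm:h}. Then $u=u^*+\phi$ is a smooth solution of the initial value problem. Estimate \eqref{eq:decay} follows from \eqref{eq:norms}, and $W\phi\circ\Psi=e^{-\beta s}h$ is smooth up to $|y|=1$ with bounded derivatives.

As $F$ is smooth, Lemma~\ref{lem:unique} applies to the difference of two smooth solutions with the same data. This proves uniqueness. If the data are radial, then $u(t,Ax)$ solves the same problem for each $A\in O(d)$, so $u$ is radial.

Finally, Sobolev embedding gives $|t\phi|=\theta|h|\lesssim e^{-s}(1+s)\varepsilon\leq\varepsilon$. Since $w^*$ is continuous and positive on $\overline{\B^d}$, we obtain $tu=w^*(y)+t\phi\simeq1$ once $\varepsilon$ is small enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wm}}
\begin{proof}
We have $k>d/2$, so Theorem~\ref{thm:scalar} provides a radial solution $u$. Define $U$ by Eq.~\eqref{eq:corot}. The function $\widetilde u(t,|x|)=u(t,(x,0,0))$ is smooth on $D^+(\Sigma_0^n)$, and $\sin(rz)/r$ and $\cos(rz)$ are entire in $r^2$ and $z$. Hence $U$ is smooth. It solves Eq.~\eqref{eq:wm} and has data $(F_1,F_2)$, and its profile satisfies \eqref{eq:decay}.

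The right-hand side of Eq.~\eqref{eq:wm} is a polynomial in $U$ and its first derivatives. Lemma~\ref{lem:unique} in dimension $n$ therefore gives uniqueness among all smooth wave maps.

Lastly, $|y|w^*(y)\leq\pi/2$ for $|y|\leq1$, so $r\widetilde u=|y|(w^*(y)+t\phi)\in[0,\pi]$ for small $\varepsilon$. It follows that
\[
    |U(t,x)-e_{n+1}|=2\sin(r\widetilde u/2)\simeq r\widetilde u\simeq|x|/t .\qedhere
\]
\end{proof}

\begin{remark}
Smoothness of the weighted data up to $|y|=1$ is needed only for the corresponding property of $\phi$. Indeed, let $f_1,f_2\in C^\infty(\Sigma_0)$ have $\mathcal H^k(\Sigma_0)$-norm less than $\varepsilon$. Choose $\chi_m\in C_c^\infty(\B^d)$ equal to $1$ for $|y|\leq1-1/m$. By density of $C^\infty(\overline{\B^d})$ in $H^j$, we can then choose $f_{i,m}\in\mathcal C^\infty(\Sigma_0,W)$ such that $\chi_mf_i+(1-\chi_m)f_{i,m}$, $i=1,2$, converge to the given data in $\mathcal H^k(\Sigma_0)$. By the proof of Lemma~\ref{lem:unique}, the corresponding solutions are eventually independent of $m$ on each compact subset of $D^+(\Sigma_0)$. Their limit is the unique smooth solution with data $(f_1,f_2)$. It inherits the pointwise bounds and, by Fatou's lemma, the estimate \eqref{eq:decay}.
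\end{remark}

\end{document}
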